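\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem (\ref{thm:main})}
\newtheorem*{thmB}{Theorem (\ref{thm:tensor})}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\Bh}{\widehat B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ex}{\mathsf e}

\begin{document}

\title[Extremal partition functions]{Extremal partition functions in every genus\\ via strong identity elements}
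\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 17B69 (primary), 81T40, 14F17, 18M05 (secondary)}
\keywords{Extremal vertex operator algebras, partition functions, sewing, mode transition algebras, moduli of curves}

\begin{abstract}
An extremal vertex operator algebra is a holomorphic one, of central charge $c$, that agrees with its Virasoro subalgebra in weights up to $\lfloor c/24\rfloor$. None is known for $c\ge 48$. Witten proposed to test their existence by constructing their partition functions on curves of higher genus, and this has been done in genus two. We prove that such partition functions exist in every genus and for every $c\in 8\mathbb Z_{>0}$, compatibly with all degenerations, and we describe the set of solutions. Every solution comes from an extremal vertex operator algebra in a symmetric tensor category. The proof uses identity elements of mode transition algebras to build a section along a thickening of the boundary of $\Mb_g$, and a vanishing theorem to extend it.
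\end{abstract}

\maketitle

Identity elements in the mode transition algebras of Damiolini, Gibney and Krashen \cite{DGK} tell us how a conformal block changes when a node is smoothed. In \cite{DGK} the vertex operator algebra (VOA) is given, and these elements are used to study its coinvariants. Here we use them to construct partition functions for a VOA that is not known to exist.

Write $c=24k+8j>0$ with $j\in\{0,1,2\}$, and let $V$ be the Virasoro VOA of central charge $c$. Following H\"ohn \cite{Ho}, a holomorphic VOA $W$ of central charge $c$ is \emph{extremal} if $W_d=V_d$ for all $d\le k$. There are examples for $c\le 40$, among them the moonshine module, and no others are known. Witten \cite{Wi} proposed the case $c=24k$ as the dual of pure gravity in three dimensions.

Extremality determines the character of $W$, and a modular function with the required polar part always exists. In genus $g$ the partition function of $W$ is a section of $\lambda^{c/2}$ on $\Mb_g$, where $\lambda$ is the Hodge line bundle. Extremality prescribes its first $k+1$ Taylor coefficients along every boundary divisor, in terms of the partition functions of lower genus. This raises the consistency problem put forward in \cite{Wi}: \emph{are there sections, one in each genus, with these Taylor coefficients?} A negative answer in a single genus would show that $W$ does not exist.

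Gaiotto and Yin \cite{GY} found the genus two solutions for $c=48$ and $c=72$. Gaberdiel, Keller and Volpato \cite{GKV} proved that there is a genus two solution for every $c=24k$. To our knowledge the problem was open for all $g\ge 3$ and $c\ge 48$. We solve it in all cases.

Here is the condition in more detail. A section $Z_g$ of $\lambda^{c/2}$ determines, by the Ward identities, correlation functions $Z(v_1\otimes\dots\otimes v_n)$ for $v_i\in V$. The $d$th mode transition algebra of $V$ acts on $V_d$ through a matrix algebra, whose identity we regard as a tensor $I_d\in V_d\otimes V_d$. We call $(Z_g)_{g\ge0}$ an \emph{extremal system} if, at every node with smoothing parameter $q$,
\[
Z(v)\equiv\sum_{d=0}^k q^d\,Z(v\otimes I_d)\pmod{q^{k+1}},
\]
where the right side is evaluated on the normalization (Definition~\ref{def:system}). An extremal VOA gives an extremal system (Proposition~\ref{prop:VOA}). Let $\Delta\subset\Mb_g$ be the boundary and $\delta$ its class.

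\begin{thmA}
Extremal systems exist for every $c\in8\mathbb Z_{>0}$. If $c\ge32$, then $Z_1$ is unique, and for $g\ge2$ every extremal system through genus $g-1$ extends to genus $g$. The extensions form an affine space over $H^0(\Mb_g,\lambda^{c/2}(-(k+1)\Delta))$.
\end{thmA}

The proof has two steps. The mode transition algebras of $V$ are not all unital \cite[\S8]{DGK}, but the tensors $I_d$ still satisfy the strong identity equations. From these equations we show that the prescribed Taylor coefficients glue to a section over the nonreduced divisor $(k+1)\Delta$. The obstruction to extending it lies in $H^1(\Mb_g,K+N)$, where $K$ is the canonical class and
\[
N=(k-1)(11\lambda-\delta)+(k-2+4j)\lambda .
\]
By the theorem of Cornalba and Harris \cite{CH}, this class is nef in every genus once $c\ge32$, and the obstruction group vanishes. For $c=48$ there is no room to spare, since then $N=11\lambda-\delta$ is nef but not ample.

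The solutions are usually not unique. For $c=48$ they are unique through genus four, and one parameter appears in genus five (Proposition~\ref{prop:48}). For $c=24k$ and fixed $g\ge3$ the number of parameters grows like $k^{3g-3}$ (Corollary~\ref{cor:count}).

The definition of an extremal system mentions only Virasoro descendants of the vacuum. One might expect the associativity of the remaining fields to impose more conditions. Our second result says that it does not, provided the weight spaces are allowed to be objects of a tensor category.

\begin{thmB}
Every extremal system is the system of partition functions of a vertex operator algebra $W$ in a $\CC$-linear rigid symmetric tensor category, with $W_d\cong V_d$ for $d\le k$.
\end{thmB}

We do not construct extremal VOAs in vector spaces, and their existence for $c\ge48$ remains open. Our theorems show that the Jacobi identity, modular invariance in all genera and factorization are jointly consistent with extremality. A proof of nonexistence must use something more, such as positivity or the vanishing of high exterior powers of the weight spaces.

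\subsection*{Plan of the paper}
Section~\ref{sec:background} recalls the identity elements and the line bundle of coinvariants. In Section~\ref{sec:expansions} we describe the Taylor expansions of its sections along the boundary. Extremal systems are defined in Section~\ref{sec:systems}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:existence} and Theorem~\ref{thm:tensor} in Section~\ref{sec:tensor}. Section~\ref{sec:examples} counts parameters, and Section~\ref{sec:questions} contains some questions.

\section{Background on identity elements and coinvariants}\label{sec:background}

We work over $\CC$, and all moduli spaces are stacks. A \emph{holomorphic} VOA is a self-dual, rational, $C_2$-cofinite VOA of CFT type that is its own only simple module. We write $\Mb_1$ for $\Mb_{1,1}$.

\subsection{Identity elements}
Let $W$ be a simple self-dual VOA of CFT type, with invariant form normalized by $(\vac,\vac)=1$. The mode transition algebra $\Ac_d(W)$ acts on $W_d$ through $\operatorname{End}(W_d)=W_d\otimes W_d$, with product
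\[
(a\otimes b)\star(a'\otimes b')=(b,a')\,a\otimes b'.
\]
The identity $I_d^W$ of this algebra is the symmetric tensor dual to the form. Put $I^W_d=0$ for $d<0$. Since $L_m$ is adjoint to $L_{-m}$, we have
\begin{equation}\label{eq:strong}
(L_m\otimes1)\,I^W_d=(1\otimes L_{-m})\,I^W_{d-m}.
\end{equation}
These are the strong identity equations of \cite[\S5.1]{DGK} for the conformal vector. If $W$ is holomorphic, then $\Ac_d(W)=W_d\otimes W_d$ and $I_d^W$ is its strong identity element.

The Virasoro VOA $V$ is simple and self-dual because $c>1$. We write $I_d=I_d^V$. As a Virasoro module, $V$ is generated by $\vac$ subject only to $L_m\vac=0$ for $m\ge-1$ and to the value of the central charge.

\subsection{The line bundle of coinvariants}
Let $\Mh_{g,n}\to\Mb_{g,n}$ be the moduli of stable pointed curves with formal coordinates at the marked points. Let $W$ be a holomorphic VOA of central charge $c$, and $\Lc^W$ its sheaf of coinvariants. A vector $w\in W^{\otimes n}$ gives a section $[w]$ of $\Lc^W$ on $\Mh_{g,n}$. We write $[\vac]$ for the class of $\vac^{\otimes n}$, which descends to $\Mb_{g,n}$. On a disconnected curve we take the tensor product over the components.

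For $z\neq0$, let $S(z)$ be $\PP^1$ with marked points $\infty,z,0$ and coordinates $x^{-1},x-z,x$. We use the following results.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The sheaf $\Lc^W$ is a line bundle on $\Mb_{g,n}$. Both it and $[\vac]$ are compatible with forgetting a point that carries the vacuum \cite{DGT2}. Its first Chern class is $\frac c2\lambda$ \cite{DGT3}. As $\operatorname{Pic}\Mb_g$ is torsion free, $\Lc^W\cong\lambda^{c/2}$. The section $[\vac]$ is nonzero at every curve whose components are all rational. On $S(z)$ one has $[u\otimes v\otimes w]=(u,Y(v,z)w)[\vac]$.

\item\label{L2} Each marked point gives an action of the Virasoro algebra on the sections of $\Lc^W$ over $\Mh_{g,n}$, with central charge $c$, and these actions commute. They are given by
\[
L_m(f[w])=f\,[L_mw]+(a(L_m)f)\,[w],
\]
where $a(L_m)$ is the vector field on $\Mh_{g,n}$ that reglues the disc at the marked point along $-t^{m+1}\partial_t$. The $L_m$ with $m\ge0$ differentiate the action of coordinate changes. On the locus of smooth curves, the $a(L_m)$ at any one point span the tangent space. The actions come from an action of the logarithmic Atiyah algebra of $\lambda^{c/2}$, which does not depend on $W$. See \cite{TUY,BS,DGT1} and \cite[Ch.~17]{FBZ}.

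\item\label{L3} (Ward identity.) Let $\xi$ be a vector field on $\PP^1$ with poles only at the marked points. Suppose that $\xi$ has no poles, or that all coordinates are M\"obius. Then the sum of the expansions of $\xi$ at the marked points, acting as in \ref{L2}, annihilates every section at that point of moduli.
\end{enumerate}

From now on $E$ is the tensor product of $c/8$ copies of the $E_8$ lattice VOA, and $\Lc=\Lc^E\cong\lambda^{c/2}$. The algebra $E$ serves only to give a model of $\lambda^{c/2}$ in which the Virasoro action and the sewing maps are explicit.

\subsubsection{Relation to the literature}
The description of a conformal field theory by compatible sections on the spaces $\Mb_g$ goes back to Friedan and Shenker \cite{FS}. Codogni \cite{Co} constructs the partition functions of a holomorphic VOA as Teichm\"uller modular forms, and relates their uniqueness to the slope of $\Mb_g$. Strong identity elements are studied further in \cite{GL}.

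\section{Expansions along the boundary}\label{sec:expansions}

We attach to each section of $\Lc$ a power series along each boundary divisor, and then determine which power series occur.

\subsection{The smoothing map}
A \emph{boundary type} for $\Mb_{g,n}$ is one of the spaces $B=\Mb_{g-1,n+2}$ or $B=\Mb_{g',n'+1}\times\Mb_{g-g',n-n'+1}$, together with its gluing map to $\Mb_{g,n}$. The gluing map identifies $B$, \'etale locally, with a branch of $\Delta$. Let $\Bh$ be the corresponding space with coordinates, and let $x,y$ be the coordinates at the two points $Q_+,Q_-$ that are glued. Replacing the node by $xy=q$ defines the plumbing map
\[
P\colon\Bh\times\operatorname{Spf}\CC[\![q]\!]\longrightarrow\Mh_{g,n}.
\]
Since the $I_d^W$ are strong identity elements for a holomorphic VOA $W$, the formula
\begin{equation}\label{eq:alpha}
\alpha\colon P^*\Lc^W\longrightarrow\Lc^W[\![q]\!],\qquad [w]\longmapsto\sum_{d\ge0}q^d\,[w\otimes I_d^W],
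\end{equation}
defines an isomorphism of line bundles. See \cite[Theorem~5.0.3 and \S5.2]{DGK}, and \cite[\S8]{DGT2} for families.

\begin{defn}
The \emph{expansion} of a local section $Y$ of $\Lc$ along $B$ is $\ex_B(Y)=\alpha P^*Y$.
\end{defn}

Several nodes can be plumbed at once. By \eqref{eq:alpha}, the resulting expansion in several variables can be computed one node at a time, in any order. After a local choice of coordinates at the nodes, plumbing identifies the product of a stratum and a formal polydisc with the formal neighborhood of that stratum. Each parameter $q$ becomes an equation for the corresponding branch of $\Delta$.

\subsection{The sewing equations}
Write $L_m^\pm$ for the operators of \ref{L2} at $Q_\pm$. The \emph{sewing equations} for a series $s=\sum s_dq^d$ of sections of $\Lc$ on $\Bh$ are
\begin{equation}\label{eq:sew}
L_m^\pm s=q^mL_{-m}^\mp s\quad(m>0),\qquad L_0^\pm s=q\,\partial_qs .
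\end{equation}

\begin{lem}\label{lem:sew}
Every expansion $\ex_B(Y)$ satisfies \eqref{eq:sew}. The map $\ex_B$ commutes with the Virasoro actions at the $n$ original marked points.
\end{lem}

\begin{proof}
By \ref{L1}, $[\vac]$ generates $\Lc$ at the general point of the branch. It is enough to check the identities there, so let $Y=f[\vac]$. Then $\ex_B(Y)=P^*f\cdot\ex_B([\vac])$. The second factor satisfies \eqref{eq:sew} by \eqref{eq:strong} and \eqref{eq:alpha}. By the Leibniz rule, it remains to show that $P^*f$ satisfies \eqref{eq:sew} with $a(L_m^\pm)$ in place of $L_m^\pm$.

For $m>0$, the vector field $-x^m(x\partial_x-y\partial_y)$ is regular on the neck $xy=q$. It equals $-x^{m+1}\partial_x$ on one end and $q^my^{1-m}\partial_y$ on the other. So the Kodaira--Spencer cocycle of $a(L_m^+)-q^ma(L_{-m}^-)$ on the plumbed curve is a coboundary, and this vector field kills $P^*f$. The same holds with the two ends exchanged. Multiplying $x$ and $q$ by the same constant does not change the plumbed curve. Hence the coefficient of $q^d$ in $P^*f$ scales as a section of weight $d$, which is the equation for $L_0^+$. The case of $L_0^-$ is the same.

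Regluing a disc at an original marked point commutes with plumbing. The last assertion now follows from \ref{L2} and \eqref{eq:alpha}.
\end{proof}

If $s=q^dt+O(q^{d+1})$ satisfies \eqref{eq:sew}, then
\begin{equation}\label{eq:primary}
L_m^\pm t=0\quad(m>0),\qquad L_0^\pm t=d\,t .
\end{equation}
This gives a converse to Lemma~\ref{lem:sew}.

\begin{lem}\label{lem:converse}
Let $U$ be an affine \'etale chart of $\Mb_{g,n}$, on which a branch of type $B$ has equation $u=0$. Let $s$ be a solution of \eqref{eq:sew} over this branch, invariant under coordinate changes at the original marked points. For every $r\ge0$ there is a section $Y\in\Lc(U)$ with $\ex_B(Y)\equiv s\pmod{q^r}$, and it is unique modulo $u^r$.
\end{lem}

\begin{proof}
We have $P^*u=qu_1+O(q^2)$ with $u_1$ invertible. Therefore
\[
\ex_B(u^dY')=q^du_1^d\,Y'|_{u=0}+O(q^{d+1}),
\]
which proves uniqueness. By the proof of Lemma~\ref{lem:sew}, the function $u_1$ satisfies \eqref{eq:primary} with $d=1$.

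Suppose that $s-\ex_B(Y)=q^dt+O(q^{d+1})$. The left side satisfies \eqref{eq:sew}, so $t$ satisfies \eqref{eq:primary}. Thus $t/u_1^d$ is killed by all $L_m^\pm$ with $m\ge0$. The group of coordinate changes is connected, so $t/u_1^d$ descends to a section of $\Lc$ on the branch. Lift it to $Y'\in\Lc(U)$ and replace $Y$ by $Y+u^dY'$. Starting from $Y=0$ and $d=0$, we obtain the required section after $r$ steps.
\end{proof}

\section{Extremal systems}\label{sec:systems}

\subsection{Definition}
A \emph{system through genus $G$}, for $G\le\infty$, consists of $Z_0=[\vac]$ and sections $Z_g\in H^0(\Mb_g,\Lc)$ for $1\le g\le G$. Write $Z_g=f_g[\vac]$. The rational function $f_g$ depends only on the unpointed curve. (In genus one it is a function of the $j$-invariant.) So $Z_g$ pulls back to a section on every $\Mh_{g,n}$ that is symmetric in the marked points and killed by $L_m$, $m\ge-1$, at each of them. There is therefore a unique map of modules over $n$ copies of the Virasoro algebra
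\[
Z\colon V^{\otimes n}\longrightarrow H^0(\Mh_{g,n},\Lc),\qquad \vac^{\otimes n}\longmapsto Z_g .
\]
On disconnected curves we take products. For a boundary type $B$ and $v\in V^{\otimes n}$, put
\[
s_B(v)=\sum_{d\ge0}q^d\,Z(v\otimes I_d).
\]
By \eqref{eq:strong}, the series $s_B(v)$ satisfies the sewing equations.

\begin{defn}\label{def:system}
The system is \emph{extremal} if
\begin{equation}\label{eq:extremal}
\ex_B(Z(v))\equiv s_B(v)\pmod{q^{k+1}}
\end{equation}
for all $g\le G$, all $n$, all boundary types $B$ of $\Mb_{g,n}$, and all $v\in V^{\otimes n}$.
\end{defn}

Most of these conditions follow from the others.

\begin{lem}\label{lem:reduce}
Let $Z$ be a system through genus $g$.
\begin{enumerate}[label=(\alph*)]
\item If $B$ describes a separating node with one side of genus zero, then $\ex_B(Z(v))=s_B(v)$.
\item If $g\geq1$ and \eqref{eq:extremal} holds for $Z_g$ along the boundary of $\Mb_g$, then it holds in genus $g$ for all $n$, $B$ and $v$.
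\end{enumerate}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:extremal} are Virasoro-equivariant in $v$, so we may take $v=\vac^{\otimes n}$. It is enough to check the identities on the dense open part of $\Bh$ that parametrizes smooth curves.

(a) The difference of the two sides satisfies \eqref{eq:sew}. Its constant term vanishes, because forgetting the marked points contracts the rational side. Suppose its first nonzero term is $q^dt$, with $d>0$. Then $t$ satisfies \eqref{eq:primary} and is killed by $L_m$, $m\ge-1$, at the original marked points. On the rational side, choose a regular vector field with a simple zero at the node. By \ref{L3} we get $d\,t=0$, a contradiction.

(b) For a boundary type not covered by (a), forget all the marked points, or all but one if $g=1$. This maps $B$ to a boundary type of $\Mb_g$ and commutes with $P$ and $\alpha$. Both sides of \eqref{eq:extremal} are pulled back under it.
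\end{proof}

\subsection{The system of an extremal VOA}

\begin{prop}\label{prop:VOA}
The partition functions $[\vac]\in H^0(\Mb_g,\Lc^W)$ of an extremal VOA $W$ form an extremal system, under a natural identification $\Lc^W\cong\Lc$.
\end{prop}

\begin{proof}
By \ref{L1} and \ref{L2}, the line bundle $\operatorname{Hom}(\Lc^W,\Lc)$ is trivial and has a flat logarithmic connection. For $g\ge1$ we have $H^1(\mathcal M_{g,n},\CC)=0$, so there are no nonzero logarithmic $1$-forms, and the constant sections are horizontal. For $g=0$ the map $[\vac]\mapsto[\vac]$ is horizontal, because the $a(L_m)$ with $m\ge-1$ span the tangent space. In this way we get isomorphisms $\varphi\colon\Lc^W\to\Lc$ that commute with the Virasoro actions. The curves in $\Mb_g$ whose components are all rational form a connected complete locus. We normalize $\varphi$ so that $\varphi([\vac])=[\vac]$ there.

The maps $\varphi\alpha$ and $\alpha\varphi$ differ by a unit $\rho\in\Oc(\Bh)[\![q]\!]$. We may assume that each side of the node has an original marked point. By Lemma~\ref{lem:sew}, which applies equally to $W$, the vector fields $a(L_m)$ at these points kill $\rho$. Hence $\rho\in\CC[\![q]\!]$. The equation for $L_0^+$ gives $q\partial_q\rho=0$, and the normalization gives $\rho=1$.

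Put $Z_g=\varphi([\vac])$. Then $Z(v)=\varphi([v])$ for $v\in V^{\otimes n}$, and
\[
\ex_B(Z(v))=\sum_d q^d\,\varphi([v\otimes I_d^W]).
\]
Since $W$ is extremal, $I_d^W=I_d$ for $d\le k$.
\end{proof}

\section{Existence via strong identity elements}\label{sec:existence}

\begin{thm}\label{thm:main}
Extremal systems through genus $\infty$ exist for every $c\in8\mathbb Z_{>0}$. If $c\ge32$, then $Z_1$ is unique, and for $g\ge2$ every extremal system through genus $g-1$ extends to genus $g$. The extensions form an affine space over $H^0(\Mb_g,\Lc(-(k+1)\Delta))$.
\end{thm}

The proof rests on Propositions~\ref{prop:glue} and~\ref{prop:vanish}.

\subsection{A section on the thickened boundary}

\begin{prop}\label{prop:glue}
Let $g\ge1$, and let $Z$ be an extremal system through genus $g-1$. There is a section
\[
\sigma\in H^0\big((k+1)\Delta,\ \Lc|_{(k+1)\Delta}\big)
\]
with the following property. A section $Z_g\in H^0(\Mb_g,\Lc)$ extends $Z$ to an extremal system through genus $g$ if and only if it restricts to $\sigma$.
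\end{prop}

\begin{proof}
Put $r=k+1$. Normalizing a node of a curve in $\Mb_g$ gives connected components of genus less than $g$. So for each boundary type $B$ of $\Mb_g$, the series $s_B$, with no insertions other than vacua, is already defined. It is unchanged when $Q_+$ and $Q_-$ are exchanged.

Take a small affine \'etale chart $U$ around a boundary point. Let $u_1,\dots,u_\ell$ be equations for the branches of $\Delta$, of types $B_1,\dots,B_\ell$. By Lemma~\ref{lem:converse}, there are sections $Y_i\in\Lc(U)$ with
\[
\ex_{B_i}(Y_i)\equiv s_{B_i}\pmod{q_i^r},
\]
and $Y_i$ is unique modulo $u_i^r$.

We claim that $Y_i\equiv Y_h\pmod{(u_i^r,u_h^r)}$ for $i\neq h$. Expand $Y_i$ at both nodes, beginning with node $i$. The first expansion is $\sum_{d\le k}q_i^dZ(I_d)$ modulo $q_i^r$. Each $Z(I_d)$ lives on a moduli space of pointed curves of lower genus, where \eqref{eq:extremal} holds by hypothesis. Applying \eqref{eq:extremal} at node $h$, we find that the double expansion of $Y_i$ is
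\[
\sum_{d,e\le k}q_i^d\,q_h^e\,Z(I_d\otimes I_e)\pmod{(q_i^r,q_h^r)},
\]
with $I_d$ inserted at node $i$ and $I_e$ at node $h$. The same argument gives the same expression for $Y_h$. Plumbing identifies the formal neighborhood of the stratum with a product, and $\alpha$ is an isomorphism. The claim follows.

The $u_i$ are part of a regular system of parameters. Hence the sequence
\[
0\to\Oc/(u_1^r\cdots u_\ell^r)\to\bigoplus_i\Oc/(u_i^r)\to\bigoplus_{i<h}\Oc/(u_i^r,u_h^r)
\]
is exact, as one checks on monomials after completion. So the $Y_i$ come from a unique section of $\Lc$ on $r\Delta\cap U$. By uniqueness, these local sections descend to a global section $\sigma$.

By Lemma~\ref{lem:converse}, a section $Z_g$ restricts to $\sigma$ exactly when \eqref{eq:extremal} holds along the boundary of $\Mb_g$. Lemma~\ref{lem:reduce}(b) finishes the proof.
\end{proof}

\subsection{Vanishing of the obstruction}
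We use the following facts about the stack $\Mb_g$, for $g\ge2$.
\begin{itemize}
\item The canonical class is $K=13\lambda-2\delta$ \cite{HM}.
\item The class $\lambda$ is nef and big. The class $a\lambda-\delta$ is ample for $a>11$ \cite{CH}, so $11\lambda-\delta$ is nef.
\item The class $(8g+4)\lambda-g\delta_0-\sum_{i>0}4i(g-i)\delta_i$ is pseudo-effective \cite{Mo}.
\end{itemize}
Since $4i(g-i)\ge g$, the last fact shows that $(8+4/g)\lambda-\delta$ is pseudo-effective. As $8+4/g<11$, the class $11\lambda-\delta$ is big.

\begin{prop}\label{prop:vanish}
If $c\ge32$ and $g\ge1$, then $H^i(\Mb_g,\Lc(-(k+1)\Delta))=0$ for all $i>0$. If $g=1$, this also holds for $i=0$.
\end{prop}

\begin{proof}
The stack $\Mb_1$ is the weighted projective line $\PP(4,6)$, with $\lambda=\Oc(1)$, $\delta=12\lambda$ and $K=\Oc(-10)$. Our line bundle is $\Oc(4j-12)$, which has no sections. Its $H^1$ is dual to $H^0(\Oc(2-4j))$, which is also zero.

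Let $g\ge2$. Since $c/2=12k+4j$, our line bundle has class $K+N$, where
\[
N=(12k+4j-13)\lambda-(k-1)\delta=(k-1)(11\lambda-\delta)+(k-2+4j)\lambda .
\]
The condition $c\ge32$ means that $k\ge2$, or that $k=1$ and $j\ge1$. In either case the two coefficients on the right are nonnegative and not both zero. So $N$ is nef and big.

By \cite{KV} there is a finite flat surjection $\pi\colon X\to\Mb_g$ from a smooth projective scheme. The trace splits $\Oc\to\pi_*\Oc_X$, so by duality $K$ is a direct summand of $\pi_*K_X$. Thus $H^i(\Mb_g,K+N)$ is a summand of $H^i(X,K_X+\pi^*N)$. The latter is zero for $i>0$ by the Kawamata--Viehweg vanishing theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $c=8,16,24$, apply Proposition~\ref{prop:VOA} to the lattice VOAs of $E_8$ and $E_8^2$ and to the moonshine module.

Let $c\ge32$. The section $Z_0$ is an extremal system through genus zero, by Lemma~\ref{lem:reduce}(a). Given an extremal system through genus $g-1$, let $\sigma$ be the section from Proposition~\ref{prop:glue}. By Proposition~\ref{prop:vanish}, the sequence
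\[
0\to H^0(\Lc(-(k+1)\Delta))\to H^0(\Mb_g,\Lc)\to H^0(\Lc|_{(k+1)\Delta})\to0
\]
is exact, and its first term vanishes if $g=1$. The extensions to genus $g$ are the preimages of $\sigma$. Induction on $g$ completes the proof.\qed

\section{Extremal vertex operator algebras in tensor categories}\label{sec:tensor}

Let $\Tc$ be an additive $\CC$-linear rigid symmetric tensor category whose unit object has endomorphism ring $\CC$. We do not require $\Tc$ to be abelian, and we regard finite dimensional vector spaces as sums of copies of the unit.

A \emph{VOA in $\Tc$} consists of objects $W_n$ for $n\ge0$, morphisms $\vac\colon\CC\to W_0$ and $\omega\colon\CC\to W_2$, and morphisms $\mu^n_{a,b}\colon W_a\otimes W_b\to W_n$. We put $Y(\cdot,z)=\sum_n\mu_{a,b}^nz^{n-a-b}$ on $W_a\otimes W_b$ and require the usual axioms. Each component of each axiom is an identity between finite sums of morphisms.

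\begin{thm}\label{thm:tensor}
Let $Z$ be an extremal system through genus $\infty$. There are a category $\Tc$ as above and a VOA $W$ in $\Tc$, of central charge $c$ and with self-dual weight spaces, such that:
\begin{enumerate}[label=(\alph*)]
\item the homomorphism $V\to W$ is an isomorphism in weights at most $k$;
\item contracting the morphisms $\mu^n_{a,b}$ along a trivalent graph of genus $g\geq2$ gives the Taylor coefficients of $Z_g$ at the corresponding point of $\Mb_g$, and $\sum_n\dim(W_n)q^n$ is the expansion of $Z_1$.
\end{enumerate}
\end{thm}

\subsection{Diagrams}
A \emph{diagram} is a finite graph in which every edge has a weight $n\ge0$. It may have free ends, and circles without vertices. Its vertices are of two kinds. A trivalent vertex has its half-edges labeled $\infty,1,0$. A univalent vertex, on an edge of weight $n$, is labeled by a vector of $V_n$. A \emph{unit vertex} is a trivalent vertex whose half-edge $1$ ends in the vector $\vac$.

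Let $D$ be a connected diagram that has a trivalent vertex and no free ends. Place a copy of $S(1)$ at each trivalent vertex. The edges $e$ between trivalent vertices become nodes, and the other edges become marked points carrying vectors $v_1,\dots,v_r$. Expand $Z(v_1\otimes\dots\otimes v_r)$ at all the nodes. The \emph{value} of $D$ is the coefficient of $\prod_eq_e^{n_e}\,[\vac]$, where $n_e$ is the weight of $e$.

An edge joining two vectors $v,v'$ has value $(v,v')$. A circle has the value obtained after inserting one unit vertex in it. The value of a disconnected diagram is the product of the values of its components.

\begin{lem}\label{lem:rules}
Values obey the following rules.
\begin{enumerate}[label=(\alph*)]
\item Using $S(z)$ in place of $S(1)$, at a vertex of weights $(n,a,b)$, multiplies the value by $z^{n-a-b}$.
\item A trivalent vertex whose half-edges $1$ and $0$ end in vectors $v$ and $v'$ can be replaced by the component of $Y(v,1)v'$ of the appropriate weight.
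\item A unit vertex can be erased if its other two half-edges have equal weights. If they do not, the value is zero.
\item An edge of weight $n\le k$ can be cut, with $I_n$ placed on the two new ends.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The isomorphism $S(z)\cong S(1)$ rescales the three coordinates by $z^{-1},z,z$. The coefficient in question has the stated weight at each of the three points, by \eqref{eq:sew} at a node and by the choice of vector at a marked point.

(b) This follows from Lemma~\ref{lem:reduce}(a) and the last formula of \ref{L1}.

(c) If the two half-edges are joined to each other, this is the definition. If one of them ends in a vector, argue as in (b). Otherwise both are nodes, with parameters $q'$ and $q''$. Plumbing both and forgetting the middle point gives the plumbing of a single node with parameter $q'q''$. So the double expansion of $f_g$ is its single expansion evaluated at $q'q''$. The same holds for $[\vac]$, by \eqref{eq:alpha}, \ref{L1} and the identity $I_d^E\star I_e^E=\delta_{de}I_d^E$. It then holds for $Z(v)$ by Lemma~\ref{lem:sew}. This argument allows the rest of the curve, and its coordinates, to be arbitrary.

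(d) For an edge between trivalent vertices, apply \eqref{eq:extremal} at that node before expanding at the others. For a circle, first insert a unit vertex. For an edge ending in a vector, use that $I_n$ is dual to the invariant form.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tensor}}
Form the category whose objects are finite sequences of weights, and whose morphisms are linear combinations of diagrams with the given free ends. Call a morphism \emph{negligible} if it has value zero whenever its ends are closed up by another diagram. Negligible morphisms form a tensor ideal. Let $\Tc$ be the additive envelope of the quotient.

Let $W_n$ be the object given by the single weight $n$. It is self-dual. Let $\mu^n_{a,b}$ be the trivalent vertex with weights $n,a,b$ at $\infty,1,0$. Univalent vertices give morphisms $V_n\to W_n$, and in particular $\vac$ and $\omega$. These morphisms respect $Y$ by Lemma~\ref{lem:rules}(b). They are isomorphisms for $n\le k$ by Lemma~\ref{lem:rules}(d). Part (b) of the theorem holds by construction. It remains to check the axioms, and we may do so after closing up with an arbitrary diagram.

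\emph{Vacuum and creation.} The identity $Y(\vac,z)=\mathrm{id}$ is Lemma~\ref{lem:rules}(c). Next consider a vertex of weights $(n,a,0)$ with $\vac$ at the point $0$. On $S(z)$ its value is $z^{n-a}$ times its value on $S(1)$. The value does not depend on the position of the point carrying $\vac$, since $L_m\vac=0$ for $m\ge-1$. Moving that point away from $0$, we see that the value is regular at $z=0$, where the vertex becomes a unit vertex. So the morphism is zero for $n<a$ and is the identity for $n=a$.

\emph{The Jacobi identity.} Fix weights for four free ends, and a diagram that closes them up. Attach this diagram to a single sphere with points $\infty,z_1,z_2,0$ and coordinates $x^{-1},x-z_1,x-z_2,x$. Taking the coefficient as before gives a function
\[
\Phi(z_1,z_2)\in\CC[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}].
\]
Plumb the point $0$ of $S(z_1)$ to the point $\infty$ of $S(z_2)$. The result is the sphere with points $\infty,z_1,qz_2,0$, with the last two coordinates divided by $q$. All coordinates are M\"obius, so $\alpha$ sends $[\vac]$ to $[\vac]$ by \ref{L1}. Thus the expansion at this extra node is the Laurent expansion of $\Phi(z_1,qz_2)$ in $q$, multiplied by $q$ to the sum of the last two weights. By Lemma~\ref{lem:rules}(a), the expansion of $\Phi$ for $|z_1|>|z_2|$ is therefore the value of $Y(\cdot,z_1)Y(\cdot,z_2)$.

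Exchanging the two middle points gives the product in the opposite order. Plumbing the point $\infty$ of $S(z_0)$ to the middle point of $S(z_2)$ shows in the same way that the expansion of $\Phi(z_2+z_0,z_2)$ for small $z_0$ is the value of $Y(Y(\cdot,z_0)\cdot,z_2)$. The three series are expansions of one rational function, and this implies the Jacobi identity \cite{FHL}.

\emph{The conformal vector.} Since $V\to W$ respects $Y$, the Jacobi identity shows that the modes of $\omega$ satisfy the Virasoro relations with central charge $c$. We show that the zero mode acts on $W_n$ by $n$.

Consider a vertex of weights $(n,2,n)$ with $\omega=L_{-2}\vac$ in the middle. After inserting unit vertices, we may assume that its two outer edges lead to other trivalent vertices. Let $t$ be the corresponding coefficient with $\vac$ in place of $\omega$, regarded as a section in which all coordinates vary. The Ward identity \ref{L3} for $\frac{x}{x-1}\partial_x$ gives, on $S(1)$,
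\[
L_{-2}^{(1)}t=L_0^{(0)}t+\sum_{m>0}\big(L_m^{(0)}+L_m^{(\infty)}\big)t .
\]
The first term on the right is $nt$. By \eqref{eq:sew}, each remaining term is $L_{-m}$, applied at the far end of an outer edge, to the coefficient in which that edge has weight $n-m$. In that coefficient our unit vertex has unequal weights. It therefore vanishes identically in the data at the other vertices, by the proof of Lemma~\ref{lem:rules}(c). So $L_0=n$ on $W_n$.

Finally, the commutator formula $[L_0,a_{(m)}]=(L_{-1}a)_{(m+1)}+(L_0a)_{(m)}$ now gives $(L_{-1}a)_{(m+1)}=-(m+1)a_{(m)}$. This is the derivative property of $L_{-1}$.\qed

\subsubsection{Relation to the literature}
Building a category from the values of closed diagrams is the universal construction of \cite{BHMV}; compare Deligne's categories \cite{De}. The passage from sewing of spheres to the axioms of a VOA follows Huang \cite{Hu}. An argument against extremal VOAs of large central charge, based on modular differential equations, was proposed in \cite{Gab} and disputed in \cite{Gai}.

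\section{Counting the solutions}\label{sec:examples}

Write $\mathcal S_g=H^0(\Mb_g,\Lc(-(k+1)\Delta))$ for the space of parameters in genus $g$.

\subsection{Large central charge}

\begin{cor}\label{cor:count}
Let $c=24k$, fix $g\ge3$, and put $\kappa=12\lambda-\delta$. Then
\[
\dim\mathcal S_g=\frac{k^{3g-3}}{(3g-3)!}\int_{\Mb_g}\kappa^{3g-3}+O(k^{3g-4}),
\]
and the integral is positive. In particular, for large $k$ the extremality conditions do not determine $Z_g$.
\end{cor}

\begin{proof}
The line bundle has class $k\kappa-\delta$, and $\kappa$ is ample. The general curve of genus $g\ge3$ has no automorphisms. Apply Proposition~\ref{prop:vanish} and asymptotic Riemann--Roch.
\end{proof}

Sections of powers of $\kappa$ and their Euler characteristics also appear in Eberhardt's quantization of chiral gravity \cite{Eb}. They play a different role there, as the states attached to a spatial surface.

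\subsection{Central charge 48}

\begin{prop}\label{prop:48}
For $c=48$ there is exactly one extremal system through genus four. Its extensions to genus five form an affine line.
\end{prop}

\begin{proof}
Here $\mathcal S_g=H^0(\Mb_g,24\lambda-3\delta)$. Take general pencils of curves of bidegree $(2,3)$ on $\PP^1\times\PP^1$, of plane quartics, and of curves of bidegree $(3,3)$. They cover dense subsets of $\Mb_2$, $\Mb_3$ and $\Mb_4$, and their degrees $(\lambda,\delta)$ are $(2,20)$, $(3,27)$ and $(4,34)$. In each case $24\lambda-3\delta$ has negative degree, so $\mathcal S_g=0$.

The trigonal divisor $T\subset\Mb_5$ has class $8\lambda-\delta_0-4\delta_1-6\delta_2$ \cite{HM}, so
\[
24\lambda-3\delta=3T+9\delta_1+15\delta_2 .
\]
A dense subset of $T$ is covered by pencils of plane quintics with one fixed node. Such a pencil has $\lambda=5$, $\delta_0=41$ and $\delta_1=\delta_2=0$. On it, $T$ has degree $-1$ and $24\lambda-3\delta$ has degree $-3$. Hence every element of $\mathcal S_5$ vanishes three times along $T$. What remains is a section of $\Oc(9\delta_1+15\delta_2)$. It is a regular function on $\mathcal M_5$, hence a constant. So $\dim\mathcal S_5=1$.
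\end{proof}

By Proposition~\ref{prop:VOA}, any two extremal VOAs of central charge $48$ have the same partition functions through genus four.

\section{Questions}\label{sec:questions}

\subsection{Returning to vector spaces}
For a VOA in vector spaces, the exterior power $\bigwedge^{m}W_n$ vanishes as soon as $m>\dim W_n$. In the category of Theorem~\ref{thm:tensor}, this is a family of polynomial conditions on the Taylor coefficients of the $Z_g$.

\begin{question}
For which $c$ can the parameters in the spaces $\mathcal S_g$ be chosen so that these conditions hold? In which genus, if any, do they first become inconsistent? What happens if one asks instead for the positivity required by a unitary theory?
\end{question}

\subsection{A preferred solution}
Yin \cite{Yi} proposed to obtain the partition functions of pure gravity as regularized sums over handlebodies.

\begin{question}
Can these sums be defined so that they form an extremal system? For $c=48$, which point of the line in Proposition~\ref{prop:48} do they give?
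\end{question}

\begin{thebibliography}{BHMV}

\bibitem[BS]{BS} A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem[Co]{Co} G.~Codogni, \emph{Vertex algebras and Teichm\"uller modular forms}, arXiv:1901.03079.

\bibitem[CH]{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988), 455--475.

\bibitem[DGK]{DGK} C.~Damiolini, A.~Gibney and D.~Krashen, \emph{Conformal blocks on smoothings via mode transition algebras}, arXiv:2307.03767.

\bibitem[DGT1]{DGT1} C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{Conformal blocks from vertex algebras and their connections on $\Mb_{g,n}$}, Geom. Topol. 25 (2021), 2235--2286.

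\bibitem[DGT2]{DGT2} C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), 241--292.

\bibitem[DGT3]{DGT3} C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{Vertex algebras of CohFT-type}, in Facets of Algebraic Geometry, Vol.~I, Cambridge Univ. Press, 2022.

\bibitem[De]{De} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.

\bibitem[Eb]{Eb} L.~Eberhardt, \emph{Off-shell partition functions in 3d gravity}, arXiv:2204.09789.

\bibitem[FBZ]{FBZ} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no.~494.

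\bibitem[FS]{FS} D.~Friedan and S.~Shenker, \emph{The analytic geometry of two-dimensional conformal field theory}, Nuclear Phys. B 281 (1987), 509--545.

\bibitem[Gab]{Gab} M.~Gaberdiel, \emph{Constraints on extremal self-dual CFTs}, arXiv:0707.4073.

\bibitem[GKV]{GKV} M.~Gaberdiel, C.~Keller and R.~Volpato, \emph{Genus two partition functions of chiral conformal field theories}, Commun. Number Theory Phys. 4 (2010), 295--363.

\bibitem[Gai]{Gai} D.~Gaiotto, \emph{Monster symmetry and extremal CFTs}, arXiv:0801.0988.

\bibitem[GY]{GY} D.~Gaiotto and X.~Yin, \emph{Genus two partition functions of extremal conformal field theories}, arXiv:0707.3437.

\bibitem[GL]{GL} X.~Gao and J.~Liu, \emph{On strong identities of almost-canonically seminormed rings}, arXiv:2606.05965.

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--86.

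\bibitem[Ho]{Ho} G.~H\"ohn, \emph{Selbstduale Vertexoperatorsuperalgebren und das Babymonster}, Bonner Math. Schriften 286 (1996).

\bibitem[Hu]{Hu} Y.-Z.~Huang, \emph{Two-Dimensional Conformal Geometry and Vertex Operator Algebras}, Birkh\"auser, 1997.

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192.

\bibitem[Mo]{Mo} A.~Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. 11 (1998), 569--600.

\bibitem[TUY]{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[Wi]{Wi} E.~Witten, \emph{Three-dimensional gravity revisited}, arXiv:0706.3359.

\bibitem[Yi]{Yi} X.~Yin, \emph{Partition functions of three-dimensional pure gravity}, arXiv:0710.2129.

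\end{thebibliography}

\end{document}
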